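\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fai}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of complete scrambling]
{A short proof that Shimomura's system\\ is completely scrambled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof that the Cantor systems which Shimomura
built from graph covers are completely scrambled, transitive, and not locally
equicontinuous. The main step shows that a point is determined by its forward
itinerary in a single graph, provided that it does not start at the base
vertex of that graph.
\end{abstract}

\maketitle

\section{Introduction}
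Let $f$ be a homeomorphism of a compact metric space $(X,d)$.
The system $(X,f)$ is {\it completely scrambled} if any two distinct points
$x,y$ satisfy
\[
\liminf_{t\to+\infty} d(f^t(x),f^t(y))=0
\quad\text{and}\quad
\limsup_{t\to+\infty} d(f^t(x),f^t(y))>0,
\]
that is, if all of $X$ is a scrambled set in the sense of Li and Yorke
\cite{LY}. It is {\it topologically transitive} if some forward orbit is dense.
Following Glasner and Weiss \cite{GW}, it is {\it locally equicontinuous} if,
for each $x$, the iterates of $f$ restricted to the orbit closure of $x$ are
equicontinuous at $x$.

The first compact completely scrambled systems are due to Huang and Ye
\cite{HY}, and weakly mixing ones were found by Fory\'s, Huang, Li and Oprocha
\cite{FHLO}. Shimomura \cite{S16} obtained transitive examples on the Cantor
set that are not locally equicontinuous. His tool was the method of graph
covers, which he had developed in \cite{S14} from work of Gambaudo and Martens
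\cite{GM} and of Akin, Glasner and Weiss \cite{AGW}. Boro\'nski, Kupka and
Oprocha \cite{BKO} then modified his covers to get a mixing example, with a
different and shorter proof. In both \cite{S16} and \cite{BKO}, most of the
work goes into the inequality $\limsup>0$. Each point is assigned a degree, and
separate arguments, based on gap lengths or on the relative positions of
circuits, treat the pairs whose degrees differ by $0$, by $1$, and by more.

In this paper, we prove Shimomura's theorem for all of his systems without
degrees, length estimates, or a division of the pairs into cases. These are
replaced by one statement, Lemma \ref{lem:key}, which recovers a point from a
single forward itinerary. It yields both the inequality $\limsup>0$ and the
failure of local equicontinuity. The lemma is a one-sided form of
recognizability, a familiar notion for substitutions \cite{Mosse}. Its closest
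predecessor known to us is a lemma in \cite[\S3]{BKO}, which propagates the
agreement of two itineraries backwards for points of equal degree.
The construction is Shimomura's, and so are the arguments for
Lemmas \ref{lem:return} and \ref{lem:transitive} and the choice of nearby
points in Lemma \ref{lem:equi}. No result from the literature is assumed.

\section{Preliminaries}
In this section, we recall what is needed about graph covers from \cite{S14}.
A {\it graph} $G=(V,E)$ has a finite vertex set $V$ and an edge set
$E\subseteq V\times V$, with at least one edge entering and one edge leaving
each vertex. A {\it walk} is a sequence of vertices in which each is joined to
the next by an edge. The number of steps of a finite walk $w$ is its
{\it length} $l(w)$. A {\it circuit} is a walk that returns to its first vertex
and has no other repetition. We write $w+w'$ for the concatenation of two
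walks, and $2c$ for $c+c$.

\begin{defn}
A {\it bidirectional cover} $\fai:G'\to G$ is a map of vertices that sends the
edges of $G'$ onto the edges of $G$ and has the following property. For each
vertex $u$ of $G'$, all successors of $u$ have the same image, and all
predecessors of $u$ have the same image.
\end{defn}

Given bidirectional covers $\fai_n:G_{n+1}\to G_n$ $(n\ge0)$, where
$G_n=(V_n,E_n)$, put
\[
X:=\Bigl\{\,(x_n)_{n\ge 0}\in\prod_{n\ge0}V_n \Bigm|
\fai_n(x_{n+1})=x_n\text{ for all }n\,\Bigr\}.
\]
This space is compact and 0-dimensional, and each vertex of $G_n$ is the $n$th
coordinate of some point. The properties that we study are the same for all
compatible metrics, so we take $d(x,y):=2^{-\min\{n\,\mid\,x_n\ne y_n\}}$ for
$x\neq y$. The next fact is part of \cite[Lemma 3.5]{S14}.

\begin{lem}\label{lem:limit}
For each $x\in X$, there is exactly one point $f(x)\in X$ with
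$(x_n,f(x)_n)\in E_n$ for all $n$. The map $f$ is a homeomorphism.
\end{lem}
\begin{proof}
The only possible value of $f(x)_n$ is the common image of the successors of
$x_{n+1}$. Since covers send edges to edges, these values form a point of $X$
with the required property. As $f(x)_n$ depends only on $x_{n+1}$, the map $f$
is continuous. Using predecessors instead gives a continuous inverse.
\end{proof}

We call $(f^t(x)_n)_{t\in\Z}$ the {\it $n$-itinerary} of $x$. It is a walk in
$G_n$, and it is the image of the $(n+1)$-itinerary under $\fai_n$.

\section{Construction}
We now describe the covers of \cite{S16}. For $n\ge0$, the graph $G_n$
consists of a {\it base vertex} $v_n$, the loop $e_n=(v_n,v_n)$, and $n$
circuits $c_{n,1},\dots,c_{n,n}$ of length at least $2$, which start at $v_n$
and are otherwise disjoint. Vertices other than $v_n$ are called {\it inner}.
The map $\fai_n$ sends all vertices of $c_{n+1,n+1}$, including $v_{n+1}$, to
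$v_n$, and
\begin{equation}\label{eq:cover}
\fai_n(c_{n+1,i})=e_n+2c_{n,i}+2c_{n,i+1}+\dots+2c_{n,n}+e_n
\qquad(1\le i\le n).
\end{equation}
The lengths $l(c_{n,n})\ge2$ are arbitrary, and \eqref{eq:cover} fixes the
others.

An inner vertex has one successor and one predecessor, so every $n$-itinerary
is a concatenation of copies of $e_n,c_{n,1},\dots,c_{n,n}$. All successors and
predecessors of $v_{n+1}$ are sent to $v_n$, and $\fai_n(c_{n+1,1})$ uses every
edge of $G_n$. Hence $\fai_n$ is a bidirectional cover. Let $(X,f)$ be the
system given by Lemma \ref{lem:limit}, and let $p:=(v_0,v_1,\dots)$, which is a
fixed point. Every vertex of $G_n$ has at least two preimages under $\fai_n$,
so $X$ has no isolated points and is a Cantor set.

\begin{thm}[Shimomura \cite{S16}]\label{thm:main}
For every choice of the lengths $l(c_{n,n})\ge2$, the system $(X,f)$ is
completely scrambled and topologically transitive, and it is not locally
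equicontinuous. In fact, no point other than $p$ is an equicontinuity point of
its own orbit closure.
\end{thm}

The proof is a sequence of lemmas. We treat the $\liminf$, the $\limsup$,
transitivity, and equicontinuity, in this order.

\begin{lem}\label{lem:proximal}
For all $x,y\in X$, we have $\liminf_{t\to+\infty}d(f^t(x),f^t(y))=0$.
\end{lem}
\begin{proof}
If $z_{m+1}=v_{m+1}$, then $z_m=f(z)_m=v_m$. By induction, $z_{n+k}=v_{n+k}$
implies $f^j(z)_n=v_n$ for $0\le j\le k$. Fix $n$, and let $k$ be the greatest
length of a circuit of $G_n$. There are arbitrarily large $t$ with
$f^t(x)_{n+k}=v_{n+k}$. For such $t$, the $n$-itinerary of $x$ stays at $v_n$
throughout the time interval $[t,t+k]$, and that of $y$ visits $v_n$ during
this interval. At that moment, the distance is less than $2^{-n}$.
\end{proof}

\begin{nota}
For $1\le N\le n$, let $A_{N,n}$ be the set of $x\in X$ for which $x_n$ is an
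inner vertex of one of $c_{n,1},\dots,c_{n,N}$. By \eqref{eq:cover}, the
circuit $c_{n,j}$ occurs in $\fai_n(c_{n+1,i})$ only when $i\le j$. Therefore,
\begin{equation}\label{eq:nested}
\{\,x\mid x_N\ne v_N\,\}=A_{N,N}\subseteq A_{N,N+1}\subseteq A_{N,N+2}
\subseteq\dotsb.
\end{equation}
\end{nota}

\begin{lem}\label{lem:return}
If $x_N\ne v_N$, then $f^t(x)_{N+1}\ne v_{N+1}$ for infinitely many $t\ge0$.
\end{lem}
\begin{proof}
Let $n>N$. By \eqref{eq:nested}, $x_n$ is an inner vertex of some $c_{n,j}$
with $j\le N$. Applying \eqref{eq:cover} to the circuit through $x_{n+1}$, we
see that the $n$-itinerary of $x$ later runs through $c_{n,N+1}$. The image of
this circuit in $G_{N+1}$ contains at least $2^{n-N-1}$ copies of
$c_{N+1,N+1}$, and $n$ is arbitrary.
\end{proof}

The next lemma says that the visits to $A_{N,n+1}$ are obtained by widening
each visit to $A_{N,n}$ by a fixed amount.

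\begin{lem}\label{lem:widen}
For $1\le N\le n$, there is an integer $s\ge1$ such that
\[
A_{N,n+1}=\bigcup_{k=-1}^{s}f^k(A_{N,n}).
\]
\end{lem}
\begin{proof}
Let $s$ be the length of the walk $q:=2c_{n,N+1}+\dots+2c_{n,n}+e_n$, where
$q=e_n$ if $n=N$. An orbit meets $A_{N,n+1}$, or its subset $A_{N,n}$, only
while its $(n+1)$-itinerary runs through a circuit $c_{n+1,i}$ with $i\le N$.
Consider one such passage, and number its times $0,\dots,L$. The orbit is in
$A_{N,n+1}$ exactly at the times $1,\dots,L-1$. Meanwhile, its $n$-itinerary is
\[
e_n+(2c_{n,i}+\dots+2c_{n,N})+q,
\]
where the part in parentheses lasts from time $1$ to time $L-s$. Thus, the
first visit to $A_{N,n}$ is at time $2$ and the last is at time $L-s-1$.
Between them, only the isolated times at which two consecutive circuits meet
are missed. Replacing each visit time $t$ by $t-1,\dots,t+s$ therefore gives
exactly $1,\dots,L-1$.
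\end{proof}

\begin{lem}\label{lem:key}
If $x_N\ne v_N$ and $f^t(x)_N=f^t(y)_N$ for all $t\ge0$, then $x=y$.
\end{lem}
\begin{proof}
Both points lie in $A_{N,N}$. For $z\in\{x,y\}$ and $n\ge N$, put
\[
T_n(z):=\{\,t\ge0\mid f^t(z)\in A_{N,n}\,\}.
\]
By \eqref{eq:nested}, $0\in T_n(z)$. With $s$ as in Lemma \ref{lem:widen}, we
get
\[
T_{n+1}(z)=\{\,t+k\mid t\in T_n(z),\ -1\le k\le s,\ t+k\ge0\,\}.
\]
Indeed, a visit to $A_{N,n}$ at a negative time can contribute only times in
$[0,s]$, and these are already contributed by the visit at time $0$. Since
$T_N(x)=T_N(y)$, induction gives $T_n(x)=T_n(y)$ for all $n\ge N$.

Fix $n\ge N$, and let $r$ be the least positive integer outside
$T_{n+1}(x)=T_{n+1}(y)$. Then each of $x_{n+1}$ and $y_{n+1}$ is an inner
vertex lying $r$ steps before the end of one of
$c_{n+1,1},\dots,c_{n+1,N}$. Once their first edges are removed, all the walks
in \eqref{eq:cover} are final segments of the single walk
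\[
w:=2c_{n,1}+\dots+2c_{n,n}+e_n.
\]
Hence, $x_n$ and $y_n$ both equal the vertex that lies $r$ steps before the end
of $w$. As $n\ge N$ is arbitrary, $x=y$.
\end{proof}

\begin{lem}\label{lem:limsup}
For $x\ne y$, we have $\limsup_{t\to+\infty}d(f^t(x),f^t(y))>0$.
\end{lem}
\begin{proof}
By symmetry, we may assume that $x\ne p$, say $x_N\ne v_N$. If the $\limsup$ is
$0$, then the $(N+1)$-itineraries of $x$ and $y$ agree from some time on. By
Lemma \ref{lem:return}, there is a later time $t$ with
$f^t(x)_{N+1}\ne v_{N+1}$. Lemma \ref{lem:key}, with $N+1$ in place of $N$,
gives $f^t(x)=f^t(y)$. This is impossible, because $f$ is injective.
\end{proof}

By Lemmas \ref{lem:proximal} and \ref{lem:limsup}, $(X,f)$ is completely
scrambled. We turn to transitivity.

\begin{lem}\label{lem:transitive}
Some point of $X$ has a dense forward orbit.
\end{lem}
\begin{proof}
By \eqref{eq:cover} and induction, $l(c_{n,1})>n$ for $n\ge1$. Let $z_n$ be the
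vertex reached after $n$ steps along $c_{n,1}$, and let $z_0:=v_0$. Because
$\fai_n(c_{n+1,1})$ begins with $e_n+c_{n,1}$, we have $\fai_n(z_{n+1})=z_n$,
so $z:=(z_n)\in X$. Moreover, at time $0$ the $n$-itinerary of $z$ is in the
first copy of $c_{n,1}$ in $\fai_n(c_{n+1,1})$. It goes on through the second
copy and through $c_{n,2},\dots,c_{n,n}$. Thus, for every $n\ge1$, it visits
all vertices of $G_n$ at positive times.
\end{proof}

\begin{lem}\label{lem:equi}
Let $x_N\ne v_N$. For every $n\ge N$, there are $y\in\{f^k(x)\mid k\in\Z\}$ and
$t\ge0$ with $d(x,y)<2^{-n}$ and $d(f^t(x),f^t(y))\ge2^{-N}$.
\end{lem}
\begin{proof}
The vertex $x_n$ is an inner vertex of a circuit $c$. In the image of the
circuit through $x_{n+1}$, each copy of $c$ is adjacent to another copy.
Hence, for $k=l(c)$ or $k=-l(c)$, the point $y:=f^k(x)$ satisfies $y_n=x_n$,
while $y_{n+1}$ and $x_{n+1}$ are different vertices of one circuit. So
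$0<d(x,y)<2^{-n}$. By Lemma \ref{lem:key}, $f^t(x)_N\ne f^t(y)_N$ for some
$t\ge0$.
\end{proof}

Thus, at each $x\ne p$, even the forward iterates of $f$ fail to be
equicontinuous on the orbit closure of $x$. For the point of
Lemma \ref{lem:transitive}, the forward orbit closure is already $X$, so local
equicontinuity also fails if it is defined with forward orbits. This completes
the proof of Theorem \ref{thm:main}.

At the end of \cite{S16}, Shimomura suggests that \eqref{eq:cover} could be
replaced by
\[
\fai_n(c_{n+1,i})=e_n+a_{n,i}c_{n,i}+a_{n,i+1}c_{n,i+1}+\dots+a_{n,n}c_{n,n}+e_n
\]
with arbitrary integers $a_{n,j}\ge2$. Theorem \ref{thm:main} does hold for
these covers. The proofs above apply word for word with $a_{n,j}c_{n,j}$ in
place of $2c_{n,j}$, since they use only that the multiplicity of $c_{n,j}$ is
at least $2$ and does not depend on $i$.

\end{document}
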